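# An Algorithmic Erdős–Sós Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Erdős–Sós theorem, conjectured in the 1960s and proved in 2026, says that a graph of average degree greater than $t-2$ contains every tree on $t$ vertices. We show that the tree can be found in expected polynomial time, and in expected linear time if the average degree is at least $t-1$. The algorithm repeats a single greedy pass through a random ordering of the vertices. It can be derandomized in quasi-polynomial time. We also go beyond the guarantee: if an $n$-vertex graph has at least $(t-2)n/2-k$ edges, then containment of any given $t$-vertex tree can be decided in time $2^{O(k)}n^{O(1)}$.

## 1 Introduction

An instance of Tree Containment is a graph $G$ with $n$ vertices and $m$ edges, together with a tree $T$ on $t$ vertices. The goal is to find a copy of $T$ in $G$. The problem includes Hamiltonian Path, so it is NP-hard, but degree conditions can make it easy. If the minimum degree $\delta(G)$ is at least $t-1$, a greedy procedure finds the copy [Chv77]. Fomin, Golovach, Sagunov and Simonov [FGSS23] extended this with a randomized algorithm that runs in time $2^{k^{O(1)}}n^{O(1)}$ whenever $\delta(G)\ge t-k$.

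For long cycles in 2-connected graphs, the same authors were able to replace minimum degree by average degree [FGSS22]. For trees, even the underlying combinatorial statement was then open. It was conjectured by Erdős and Sós [Erd64] and proved in 2026 by the AI model GPT-6 Astra; see [Woo26, RS26, Fre26].

**Erdős–Sós Theorem.** *Every graph of average degree greater than $t-2$ contains every tree on $t$ vertices.*

These proofs count over all orderings of $V(G)$. They cut an ordering at the shortest initial segment that contains a given subtree, and locating that segment is itself an instance of Tree Containment. To our knowledge, no polynomial-time algorithm for finding the promised tree was known. The greedy method needs average degree about $2t$, and color coding takes time exponential in $t$. Our main result makes the theorem constructive at its exact threshold.

**Theorem 1.** *There is a Las Vegas algorithm that, given a tree $T$ on $t$ vertices and a graph $G$ of average degree $d>t-2$, finds a copy of $T$ in $G$ in expected time*
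$$O\Big(m+\frac{m}{d-t+2}\Big).$$
*This is always $O(mn)$, and it is $O(m)$ if $d\ge t-1$.*

The analysis does not assume the Erdős–Sós theorem. Randomness can be removed at a quasi-polynomial cost.

**Theorem 2.** *Under the hypotheses of Theorem 1, a copy of $T$ can be found deterministically in time $2^{O(\log^5 n)}$.*

We next consider graphs with too few edges for the guarantee to apply. The problem is fixed-parameter tractable in the number of missing edges, with no restriction on the tree or on individual degrees.

**Theorem 3.** *Let $k\ge0$ be an integer. Given a tree $T$ on $t$ vertices and a graph $G$ with at least $(t-2)n/2-k$ edges, one can decide deterministically in time $2^{O(k)}n^{O(1)}$ whether $G$ contains $T$. If it does, a copy can be found in expected time $2^{O(k)}n^{O(1)}$. Both running times are polynomial when $t\ge10^9(k+1)$.*

Theorem 3 and the theorem of [FGSS23] are incomparable. Theirs allows a slack of $k$ in every degree. Ours allows very uneven degrees but measures the slack in edges. The last theorem shows that a constant slack in the average degree is already intractable, and that the polynomial range $k\le ct$ cannot be widened much.

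**Theorem 4.** *For every $\varepsilon>0$, Tree Containment is NP-hard on connected graphs with at least $(t-2)n/2-t^{1+\varepsilon}$ edges. It is also NP-hard on graphs of average degree at least $t-2-\varepsilon$. Assuming the Exponential Time Hypothesis (ETH), the time in Theorem 3 cannot be reduced to $2^{o(\sqrt k)}n^{O(1)}$.*

### Related Work

*Extremal graph theory.* Stein [Ste20] surveys the earlier history of the conjecture, and Reed and Stein [RSt26] settled its extremal cases by structural methods. The closest work to ours is the proof by GPT-6 Astra, with its simplifications by Riordan and Scott [RS26] and Frederickson [Fre26]. We take two ideas from these proofs: counting orderings, and moving a segment of an ordering whose end can be recognized afterwards. Our segments are delimited by a greedy run, and we count them in a way that does not depend on a root.

Riordan and Scott also showed that, when $T$ is not a star, the only $T$-free graphs with exactly $(t-2)n/2$ edges are disjoint unions of copies of $K_{t-1}$. Theorem 3 rests on a stability version of this statement, Theorem 7 below.

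*Algorithms.* Color coding [AYZ95] solves Tree Containment in time $2^{O(t)}n^{O(1)}$. The strategy of combining it with a stability theorem follows [FGSS23]. Our derandomization uses the pseudorandom generator of Forbes and Kelley [FK18].

## 2 Definitions and preliminaries

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. An *embedding* of $F$ into $G$ is an injective map $\varphi\colon V(F)\to V(G)$ that sends edges to edges, and $\operatorname{Im}\varphi$ is its image. We assume $t\ge3$, since smaller trees are trivial. Logarithms are binary. Running times refer to a word RAM that can draw a random integer in constant time.

**Definition 1 (Deficit).** The *deficit* of a graph $H$ is
$$\operatorname{def}(H)=\tfrac{t-2}{2}|V(H)|-|E(H)|.$$

Thus the Erdős–Sós theorem concerns graphs of negative deficit.

A *word* is a possibly empty sequence of distinct vertices, called its letters. An *ordering* of a set is a word that lists the whole set. A *construction order* of a tree $F$ is an ordering $c_1,\dots,c_f$ of $V(F)$ in which each $c_i$ with $i\ge2$ has exactly one earlier neighbor. We denote that neighbor by $p_i$. Any vertex can be chosen as $c_1$.

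**Definition 2 (Scan).** Fix a construction order of $F$, and let $S$ be a word.

- The *scan of $S$ from $v$* sets $\varphi(c_1)=v$ and performs steps $2,\dots,f$.
- For an edge $vu$, the *scan of $S$ from $(v,u)$* sets $\varphi(c_1)=v$ and $\varphi(c_2)=u$, and performs steps $3,\dots,f$.

The starting vertices must not occur in $S$. Step $i$ reads letters of $S$, resuming where the previous step stopped, until it meets a neighbor of $\varphi(p_i)$. That neighbor becomes $\varphi(c_i)$, and the other letters read are *discarded*. The scan *succeeds* if it completes all steps, in which case $\varphi$ is an embedding.

The *random scan* of $F$ in $G$ chooses $(v,u)$ uniformly among the $2m$ ordered pairs of adjacent vertices. It then scans a uniformly random ordering of $V(G)\setminus\{v,u\}$ from $(v,u)$.

We use three known results.

**Proposition 1 ([Chv77]).** *If a tree $F$ has at most $\delta(H)+1$ vertices, then any choice of an image for one vertex of $F$ extends greedily to an embedding of $F$ into $H$.*

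**Proposition 2 ([AYZ95]).** *A copy of $T$ in $G$ can be found, or shown not to exist, in deterministic time $2^{O(t)}n^{O(1)}$.*

A *read-once branching program of width $w$* reads each input bit once, in an arbitrary order fixed in advance. It has at most $w$ states at each time, and finally accepts or rejects.

**Proposition 3 ([FK18]).** *For all $n,w\ge2$ and $\varepsilon\in(0,1)$, there is an explicit map $\mathcal G\colon\{0,1\}^r\to\{0,1\}^n$ with $r=O(\log(nw/\varepsilon)\log^2n)$ and the following property. For every read-once branching program of width $w$, the acceptance probabilities on a uniform input and on $\mathcal G(\text{uniform seed})$ differ by at most $\varepsilon$.*

## 3 Main ideas and structure of the proofs

The usual greedy procedure may map a vertex of $T$ to any unused neighbor of its parent's image. The scan is more wasteful, because it never returns to a discarded vertex. This waste is what makes it possible to count its runs.

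**Idea I.** *A successful run has a description that mentions no root.*

Wherever we start, each vertex $a$ of the tree is responsible for exactly $\deg(a)-1$ searches. Each of them discards a word of non-neighbors of $\varphi(a)$. We may therefore study the addition of a leaf as though the scan had started at the parent of that leaf.

**Idea II.** *A run that cannot take one more leaf is encoded by a single permutation.*

With the right bookkeeping there are $d\cdot n!$ runs at the start, and each further leaf destroys at most $n!$ of them. Section 4 proves Theorem 1 in this way.

**Idea III.** *The two halves of a random ordering can be read simultaneously.*

The scan needs little memory, but its input is a permutation and not a string of independent bits. Simultaneous reading shows that a pseudorandom split of the vertices into two halves is almost as good as a random one. Recursion then gives Theorem 2 in Section 5.

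**Idea IV.** *If the count is nearly tight, then many vertices are twins.*

Near equality means that a scan from a typical vertex $v$ rarely discards a neighbor of $v$. This forces most neighbors of $v$ to have the same closed neighborhood as $v$, and we can embed $T$ directly around them. Section 6 proves this, and Section 7 deduces Theorem 3.

## 4 One pass through a random ordering

The aim of this section is the following estimate.

**Theorem 5.** *Let $G$ have average degree $d>0$. For every construction order of $T$, the random scan of $T$ in $G$ succeeds with probability at least $1-(t-2)/d$.*

### 4.1 Layouts

**Definition 3 (Layout).** Let $F$ be a tree on $f\ge2$ vertices. A *layout* of $F$ in $G$ consists of

- an embedding $\varphi$ of $F$ into $G$;
- for each $a\in V(F)$, a list of $\deg_F(a)-1$ words, the *gaps at $a$*, none of which contains a neighbor of $\varphi(a)$;
- two further words $R$ and $Z$.

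Together these words must list every vertex of $V(G)\setminus\operatorname{Im}\varphi$ exactly once, and no other vertex. Let $\lambda(F)$ be the number of layouts divided by $(n-1)!$.

The definition does not involve a construction order. Once an order $c_1,\dots,c_f$ is fixed, each $a\in V(F)$ occurs exactly $\deg_F(a)-1$ times among $p_3,\dots,p_f$. Assign the gaps at $a$, in their given order, to the indices $i\ge3$ with $p_i=a$. Write $g_i$ for the gap assigned to $i$. The *trace* of the layout is the word
$$X=g_3\,\varphi(c_3)\,g_4\,\varphi(c_4)\cdots g_f\,\varphi(c_f).$$

**Lemma 1.** *Fix a construction order of $F$.*

1. *For a layout with trace $X$, the scan from $(\varphi(c_1),\varphi(c_2))$ of any word beginning with $X$ succeeds, reads exactly $X$, and recovers $\varphi$ and all the gaps.*
2. *For any set $\mathcal L$ of layouts, the random scan of $F$ outputs the embedding of a member of $\mathcal L$ with probability at least $|\mathcal L|/(2m(n-1)!)$.*

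*Proof.* The word $g_i$ contains no neighbor of $\varphi(p_i)$, while $\varphi(c_i)$ is such a neighbor. By induction, step $i$ discards $g_i$ and selects $\varphi(c_i)$. This proves the first statement.

For the second, send a layout to the triple $(\varphi(c_1),\varphi(c_2),XZR)$. This is one of the $2m(n-2)!$ equally likely inputs of the random scan, and on it the scan outputs $\varphi$. By the first statement, the triple and the length of $R$ determine the layout. That length has at most $n-1$ possible values, so $\mathcal L$ yields at least $|\mathcal L|/(n-1)$ distinct inputs. ∎

**Lemma 2.** *Every tree $F$ on $f\ge2$ vertices satisfies $\lambda(F)\ge2m-(f-2)n$.*

*Proof.* If $f=2$, there are $2m$ embeddings, no gaps, and $(n-2)!\,(n-1)$ choices of $(R,Z)$. Hence $\lambda(F)=2m$.

Now let $F^+$ be obtained from $F$ by attaching a leaf $\ell$ to a vertex $x$. It suffices to prove that $\lambda(F^+)\ge\lambda(F)-n$. Call a layout of $F$ *blocked* if $Z$ contains no neighbor of $\varphi(x)$.

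If a layout is not blocked, write $Z=g\,w\,Z'$, where $w$ is the first neighbor of $\varphi(x)$ in $Z$. Set $\varphi(\ell)=w$, append $g$ to the list of gaps at $x$, and replace $Z$ by $Z'$. This produces a layout of $F^+$ from which the original layout can be recovered.

It remains to show that at most $n!$ layouts of $F$ are blocked. Fix a construction order of $F$ with $c_1=x$. Given a blocked layout with trace $X$, put $v=\varphi(c_1)$ and $u=\varphi(c_2)$, and form the ordering
$$v\;X\;R\;u\;Z$$
of $V(G)$. This ordering determines the layout. Its first letter is $v$. The last neighbor of $v$ in it is $u$, because the layout is blocked. We therefore know $Z$ and the word $XR$. By Lemma 1(1), scanning $XR$ from $(v,u)$ recovers $\varphi$, the gaps and $X$, and hence also $R$. ∎

### 4.2 Proofs of Theorems 5 and 1

*Proof of Theorem 5.* Apply Lemma 1(2) to the set of all layouts of $T$. By Lemma 2, the success probability is at least
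$$\frac{\lambda(T)}{2m}\ge1-\frac{(t-2)n}{2m}=1-\frac{t-2}{d}.\qquad∎$$

*Proof of Theorem 1.* Store $E(G)$ in a hash table with constant query time, built in expected time $O(m)$ [FKS84]. Repeat the random scan until it succeeds. One trial takes time $O(n)$, since it makes at most one adjacency query per letter. By Theorem 5, the expected number of trials is at most $d/(d-t+2)$. As $nd=2m$, the stated bound follows. Finally, $n(d-t+2)$ is a positive integer, so $d-t+2\ge1/n$. ∎

## 5 Derandomizing a random ordering

Here we prove a general statement about finite automata and apply it to the scan. For a state $s$ and a word $X$, write $s\cdot X$ for the state reached by reading $X$ from $s$.

**Theorem 6.** *Suppose that a deterministic automaton with $W$ states, over an alphabet $\Sigma$ of size $n\ge2$, accepts at least an $\eta$ fraction of the orderings of $\Sigma$, where $\eta>0$. Given its transition table and $\eta$, an accepted ordering can be found deterministically in time $2^{O(\log(nW/\eta)\log^3n)}$.*

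### 5.1 Pseudorandom halving

Put
$$\beta=\frac{\eta}{2n},\qquad\varepsilon=\frac{\beta}{(n+1)(W+1)}.$$
Let $\mathcal G$ be the generator of Proposition 3 for width $(n+1)W^2$ and error $\varepsilon$. We regard its outputs as subsets of $\Sigma$. A *half* of a set $S$ is a subset of size $\lfloor|S|/2\rfloor$. It is *listed* if it equals $S\cap B$ for some output $B$ of $\mathcal G$.

For nonempty $S\subseteq\Sigma$, define a set $\mathcal R(S)$ of pairs of states recursively.

- If $S=\{w\}$, it consists of all pairs $(s,s\cdot w)$.
- If $|S|\ge2$, it contains $(s,s'')$ whenever $(s,s')\in\mathcal R(A)$ and $(s',s'')\in\mathcal R(S\setminus A)$ for some listed half $A$ of $S$ and some state $s'$.

Every pair $(s,s'')\in\mathcal R(S)$ is witnessed by an ordering of $S$ that leads from $s$ to $s''$.

**Lemma 3.** *For every nonempty $S\subseteq\Sigma$ and every state $s$, a uniformly random ordering $\pi$ of $S$ satisfies*
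$$\Pr[(s,s\cdot\pi)\notin\mathcal R(S)]\le(|S|-1)\beta.$$

*Proof.* We use induction on $|S|$. The case $|S|=1$ is immediate.

For $B\subseteq\Sigma$, let $h(B)=1$ if $S\cap B$ is a half of $S$, and let $h(B)=0$ otherwise. Let $\pi_B$ list first $S\cap B$ and then $S\setminus B$, each in the order inherited from $\pi$. Define
$$g(B)=h(B)\,\Pr_\pi[(s,s\cdot\pi_B)\notin\mathcal R(S)].$$
Write $\mathbb E$ for expectation over a uniformly random $B$, and $\mathbb E_{\mathcal G}$ for expectation over the output of $\mathcal G$ on a uniform seed.

For uniform $B$ conditioned on $h(B)=1$, the ordering $\pi_B$ is uniform. Thus the probability in the lemma equals $\mathbb Eg/\mathbb Eh$. Note also that $\mathbb Eh\ge1/(n+1)$.

For fixed $B$, the two parts of $\pi_B$ are independent uniform orderings. If $B$ is an output of $\mathcal G$, two applications of the induction hypothesis therefore give
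$$g(B)\le(|S|-2)\beta\,h(B).\tag{1}$$

Next fix $\pi$ and a state $s'$, and consider the following condition on $B$:

- $h(B)=1$;
- the first part of $\pi_B$ leads from $s$ to $s'$;
- the second part leads from $s'$ to a state $s''$ with $(s,s'')\notin\mathcal R(S)$.

A read-once branching program of width $(n+1)W^2$ tests this condition. It reads the membership bits of the elements of $S$ in the order $\pi$. It keeps a counter and two copies of the automaton, started at $s$ and at $s'$. Each letter is fed to the first copy if it lies in $B$, and to the second copy otherwise.

Hence $g$ is an average of sums of $W$ such programs. The function $h$ is itself such a program. Proposition 3 and (1) yield
$$\mathbb Eg\le\mathbb E_{\mathcal G}g+W\varepsilon\le(|S|-2)\beta\,(\mathbb Eh+\varepsilon)+W\varepsilon.$$
Divide by $\mathbb Eh$ and use $(|S|-2)\beta\le1$. This gives
$$\frac{\mathbb Eg}{\mathbb Eh}\le(|S|-2)\beta+(n+1)(W+1)\varepsilon=(|S|-1)\beta.\qquad∎$$

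### 5.2 Proofs of Theorems 6 and 2

*Proof of Theorem 6.* Compute $\mathcal R(\Sigma)$ recursively, storing one witness for each pair. If $\mathcal G$ has seed length $r$, the recursion has depth $\lceil\log n\rceil$ and branching at most $2^{r+1}$. Since $r=O(\log(nW/\eta)\log^2n)$, the running time is as claimed.

Let $s$ be the initial state. Since $(n-1)\beta<\eta$, Lemma 3 shows that some accepted ordering $\pi$ has $(s,s\cdot\pi)\in\mathcal R(\Sigma)$. The witness stored for this pair is accepted. ∎

*Proof of Theorem 2.* Root $T$ arbitrarily. Use the depth-first construction order that visits the children of each vertex in nondecreasing order of subtree size.

During step $i$, the scan needs to remember only $i$ and the images of those embedded vertices that still have an unembedded child. All these vertices are ancestors of $c_i$. Suppose $a\ne p_i$ is one of them. The child of $a$ on the path to $c_i$ has a later sibling, so its subtree is at most half as large as that of $a$. There are consequently at most $\log t$ such vertices $a$.

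For a fixed starting pair, the scan is therefore an automaton with $n^{O(\log t)}$ states, including an absorbing accepting state. By Theorem 5, for some starting pair it accepts at least a $1/(2m)\ge n^{-2}$ fraction of the orderings. Run the algorithm of Theorem 6 with $\eta=n^{-2}$ for every starting pair. Since $t\le n$, the total time is $2^{O(\log^5n)}$. ∎

## 6 Connected graphs of small deficit

We now show that connectivity lowers the Erdős–Sós threshold by a linear function of $t$.

**Theorem 7.** *Let $\gamma=10^{-9}$, and let $T$ be a tree on $t\ge1/\gamma$ vertices that is not a star. Every connected graph $G$ with at least $t$ vertices and $\operatorname{def}(G)\le\gamma t$ contains $T$. A copy can be found in expected polynomial time.*

Fix such $G$ and $T$ for this section. We begin by preparing both.

*The graph.* Repeatedly delete vertices of degree at most $(t-2)/2$. No deletion increases the deficit. The process cannot reach a single vertex, whose deficit is $(t-2)/2>\gamma t$. Deficits add over components, so some component $H$ of the remaining graph satisfies
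$$\operatorname{def}(H)\le\gamma t,\qquad\delta(H)>(t-2)/2.$$
For the rest of the section, host degrees and neighborhoods refer to $H$, and $n,m$ count its vertices and edges.

*The tree.* As in [RS26], consider the tree obtained by deleting all leaves of $T$. It has at least two leaves. One of them, say $x$, is adjacent to at most $(t-2)/2$ leaves of $T$. Let $\ell$ be a leaf of $T$ adjacent to $x$, and put $T'=T-\ell$.

Exactly one component of $T-x$ is not a single vertex, and it has at least $t/2$ vertices. Choose a construction order of $T'$ that starts with $c_1=x$ and lists this component next. Then
$$p_i\ne x\qquad\text{for }3\le i\le t/2.\tag{2}$$

For $v\in V(H)$, scan a uniformly random ordering of $V(H)\setminus\{v\}$ from $v$, using this construction order. Let $q(v)$ be the probability that the scan succeeds and $N(v)\subseteq\operatorname{Im}\varphi$.

### 6.1 Leaving a neighbor unused

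**Lemma 4.** *Suppose that $\sum_v(1-q(v))\ge3\gamma t$. Then, with probability at least $1/(2m)$, the random scan of $T'$ in $H$ succeeds and leaves a neighbor of $\varphi(x)$ unused.*

*Proof.* Call a layout of $T'$ in $H$ *closed* if $N(\varphi(x))\subseteq\operatorname{Im}\varphi$. Consider a closed layout with $\varphi(x)=v$, $\varphi(c_2)=u$ and trace $X$.

The word $R$ contains no neighbor of $v$. Thus, in the scan of $R\,u\,X\,Z$ from $v$, step 2 discards $R$ and selects $u$. By Lemma 1(1), the remaining steps recover the rest of the layout. Distinct closed layouts with $\varphi(x)=v$ therefore give distinct orderings, all of which contribute to $q(v)$. So there are at most $q(v)(n-1)!$ such layouts.

Lemma 2 gives $\lambda(T')\ge2m-(t-3)n=n-2\operatorname{def}(H)$. The number of layouts that are not closed is therefore at least
$$(n-1)!\,\Big(\sum_v(1-q(v))-2\operatorname{def}(H)\Big)\ge(n-1)!\,\gamma t\ge(n-1)!.$$
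Apply Lemma 1(2) to these layouts. ∎

### 6.2 Finding twins

**Definition 4 (Block).** A set $Q\subseteq V(H)$ is a *block* if $0.99t\le|Q|\le t-1$ and at least $0.9t$ vertices $u$ satisfy $N[u]=Q$.

**Lemma 5.** *If $\sum_v(1-q(v))<3\gamma t$, then $H$ has a block.*

*Proof.* Put $\varepsilon=10^{-4}$. Call $v$ *typical* if $q(v)\ge1-\varepsilon$, and let $A$ be the set of the remaining vertices. Then
$$|A|<3\gamma t/\varepsilon=3\cdot10^{-5}t.$$

A typical vertex has degree at most $t-2$, because $T'$ has $t-1$ vertices. The degrees of the typical vertices sum to at least
$$2m-|A|n\ge(t-2-|A|)n-2\gamma t.$$
Choose a typical vertex $v$ of largest degree, and put $U=N(v)$. Since $n>t/2$, we obtain $0.999t\le|U|\le t-2$.

Call $u\in U$ *full* if $U\subseteq N[u]$. If $u$ is full and typical, then $N[u]\supseteq N[v]$, and equality holds by the choice of $v$. We will find at least $0.92t$ full vertices. As $|A|<0.02t$, this shows that $N[v]$ is a block.

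Put $L=\lfloor t/100\rfloor$ and $M=0.98t$. Consider steps $2,\dots,L$ of the scan that defines $q(v)$. Call a step *clean* if it is completed and discards no vertex of $U$. Let $C_i$ be the event that steps $2,\dots,i$ are all clean, with $C_1$ the certain event. A discarded vertex is never used, so
$$\Pr[C_L]\ge q(v)\ge1-\varepsilon.$$

Suppose that $C_{i-1}$ holds, and condition on the letters read before step $i$. Define:

- $z_i=\varphi(p_i)$;
- $Y_i$, the set of unread letters in $U\cup N(z_i)$;
- $b_i$, the number of unread letters in $U\setminus N(z_i)$.

The letters of $U$ read so far are among $\varphi(c_2),\dots,\varphi(c_{i-1})$. Hence at least $|U|-L\ge M$ letters of $U$ are unread, and $|Y_i|\ge M$.

The first letter of $Y_i$ to appear is uniform on $Y_i$. Step $i$ is clean exactly when this letter lies in $N(z_i)$, and it then becomes $\varphi(c_i)$. Under this conditioning we therefore have
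$$\Pr[C_i\text{ and }\varphi(c_i)=w]\le1/M\qquad\text{for every vertex }w,\tag{3}$$
$$\Pr[\text{step }i\text{ is not clean}]=b_i/|Y_i|.\tag{4}$$

The events $C_{i-1}\setminus C_i$ are disjoint and have total probability at most $\varepsilon$. We can thus fix $i\in\{3,\dots,L\}$ with
$$\Pr[C_{i-1}\setminus C_i]\le\frac{\varepsilon}{L-2}\le\frac{101\varepsilon}{t}.$$
By (2), $p_i=c_j$ for some $2\le j<i$, so that $z_i=\varphi(c_j)$. We bound the probabilities of five events.

**(a)** *$C_{i-1}$ fails.* This has probability at most $\varepsilon=0.0001$.

**(b)** *$C_{i-1}$ holds, and $z_i$ or $z_j$ lies in $A$.* Each of these two vertices is either the typical vertex $v$ or is selected in a fixed earlier step. By (3), the probability is at most $2|A|/M<0.0001$.

**(c)** *$C_{i-1}$ holds, $z_i$ is typical, and $b_i\ge1$.* Here $|Y_i|\le2t$. By (4), step $i$ is then unclean with conditional probability at least $1/(2t)$. So this event has probability at most $2t\cdot101\varepsilon/t=0.0202$.

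**(d)** *$C_{i-1}$ holds, $z_i$ is a vertex of $U$ that is not full, and $b_i=0$.* For each $u\in U$ that is not full, fix in advance a vertex $u^*\in U\setminus N[u]$. Since $b_i=0$, the vertex $z_i^*$ has already been read. Thus $\varphi(c_j)=u$ and $\varphi(c_h)=u^*$ for some such $u$ and some $h\in\{2,\dots,i-1\}\setminus\{j\}$. Apply (3) twice and sum over $u$ and $h$. The probability is at most $tL/M^2<0.0105$.

**(e)** *$C_{i-1}$ holds, $z_j$ is typical, and $z_i\notin U$.* Before step $j$, the vertex $z_j$ has at least $M-b_j$ unread neighbors in $U$. It therefore has at most $t-M+b_j$ neighbors outside $U$. The conditional probability that step $j$ is clean and selects one of them is at most
$$\frac{t-M}{M}+\frac{b_j}{|Y_j|}.$$
By (4), the expectation of the second term, restricted to $C_{j-1}$, is $\Pr[C_{j-1}\setminus C_j]\le\varepsilon$. So this event has probability at most $0.02/0.98+\varepsilon<0.0206$.

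The five bounds sum to less than $0.06$. If none of the five events occurs, then $C_j$ holds and $\varphi(c_j)$ is full. By (3), there are at least $0.94M>0.92t$ full vertices. ∎

### 6.3 Embedding around a block

**Lemma 6.** *Given a block $Q$ of $H$, a copy of $T$ in $G$ can be found in expected polynomial time.*

*Proof.* Put $Q_0=\{u:N[u]=Q\}$ and $Q_1=Q\setminus Q_0$. Then $|Q_1|<0.1t$. Write $|Q|=t-r$, so that $1\le r\le0.01t$.

**Claim.** *Let $F$ be a tree with at most $|Q|$ vertices, and let $a\in V(F)$. Suppose that at least $0.2t$ vertices of $F$ lie outside $N_F[a]$. Then, for every $z\in Q$, we can embed $F$ into $H[Q]$ with $a$ mapped to $z$.*

*Proof of the Claim.* The forest $F-N_F[a]$ has a color class of size at least $0.1t$. Map $|Q_1\setminus\{z\}|$ vertices of this class onto $Q_1\setminus\{z\}$, and map $a$ to $z$. The vertices mapped so far are independent in $F$. Map all the others injectively into $Q_0\setminus\{z\}$. Every edge of $F$ now has an end mapped into $Q_0$, and a vertex of $Q_0$ is adjacent to every other vertex of $Q$. ⌟

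*Case 1: $r=1$.* Since $G$ is connected and has at least $t$ vertices, it has an edge $zw$ with $z\in Q$ and $w\notin Q$. The tree $T'$ has at least $t/2-1$ vertices outside the closed neighborhood of $x$. By the Claim, it embeds into $H[Q]$ with $x$ mapped to $z$. Map $\ell$ to $w$.

*Case 2: $r\ge2$, and some vertex $a$ of $T$ is adjacent to at least $t/2$ leaves.* The graph $H$ has a vertex of degree at least $t-1$. Otherwise every term of
$$2\operatorname{def}(H)=\sum_u\big(t-2-\deg(u)\big)$$
would be nonnegative, and $Q_0$ alone would contribute at least $0.9t(r-1)>2\gamma t$.

We finish by the standard argument for such trees [Sid89]. Map $a$ to a vertex of degree at least $t-1$. Deleting the leaves adjacent to $a$ leaves at most $t/2\le\delta(H)+1$ vertices, which we embed by Proposition 1. Then attach the deleted leaves greedily.

*Case 3: $r\ge2$, and every vertex of $T$ is adjacent to fewer than $t/2$ leaves.* If $\operatorname{def}(H-Q)<0$, apply Theorem 1 to $H-Q$. Otherwise, the number of edges of $H$ leaving $Q$ is
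$$\operatorname{def}(H[Q])+\operatorname{def}(H-Q)-\operatorname{def}(H)\ \ge\ \frac{|Q|(r-1)}{2}-\gamma t\ \ge\ 0.24\,rt.$$
All these edges start in $Q_1$. Hence some $z\in Q_1$ has at least $2r$ neighbors in $H-Q$. Moreover, a vertex of $H-Q$ has no neighbor in $Q_0$, so
$$\delta(H-Q)\ge\frac{t-2}{2}-0.1t\ge2r.$$

Root $T$ arbitrarily, and let $a$ be a deepest vertex with at least $r$ proper descendants. The subtree of each child of $a$ has at most $r$ vertices. Some union $B$ of these subtrees therefore satisfies $r\le|B|<2r$.

Let $s$ be the number of vertices of $T$ outside $N_T[a]$. Each non-leaf neighbor of $a$ has its own neighbor among them. Thus $t<1+t/2+2s$, and $s-|B|\ge0.2t$.

By the Claim, $T-B$ embeds into $H[Q]$ with $a$ mapped to $z$. Embed $B$ greedily into $H-Q$, in order of distance from $a$. At each step, the image of the parent has at least $2r$ neighbors in $H-Q$, and fewer than $2r$ of them are used. ∎

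### 6.4 Proof of Theorem 7

Compute $H$, and search for a block by comparing closed neighborhoods. If there is one, apply Lemma 6.

If there is none, Lemma 5 shows that the hypothesis of Lemma 4 holds. Repeat the random scan of $T'$ in $H$ until it succeeds and leaves a neighbor of $\varphi(x)$ unused. Then map $\ell$ to that neighbor. The expected number of trials is at most $2m$. ∎

## 7 Final proof: Assembling the parameterized algorithm

*Proof of Theorem 3.* We are given $G$ and $T$ with $\operatorname{def}(G)\le k$. We take the first of the following cases that applies.

*Case 1: $t<10^9(k+1)$.* Proposition 2 solves the instance in time $2^{O(k)}n^{O(1)}$.

*Case 2: $T$ is a star.* A copy exists exactly when some vertex has degree at least $t-1$.

*Case 3: every component of $G$ has fewer than $t$ vertices.* There is no copy.

*Case 4: some component of $G$ has negative deficit.* A copy exists, and Theorem 1 finds it.

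*Case 5: none of the above.* The deficits of the components are nonnegative and sum to at most $k\le10^{-9}t$. Some component has at least $t$ vertices, and it satisfies the hypotheses of Theorem 7. So a copy exists and can be found in expected polynomial time.

The applicable case is recognized deterministically in linear time. In Cases 2–5 the answer to the decision problem is then immediate. ∎

## 8 Why the polynomial range cannot be much wider

*Proof of Theorem 4.* Let $H$ be a connected graph on $s$ vertices, and let $z\in V(H)$. Deciding whether $H$ has a Hamiltonian path starting at $z$ is NP-hard. Under ETH it cannot be done in time $2^{o(s)}$; see [CFK+15, Chapter 14].

Choose $t\ge2s$. Form $G$ by adding to $H$ a clique on $t-s$ new vertices and one edge from this clique to $z$. Let $T$ be the path on $t$ vertices. The added edge is a bridge, so $G$ contains $T$ if and only if $H$ has the required path. The graph $G$ is connected, and
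$$\operatorname{def}(G)\le\frac{(t-2)t}{2}-\binom{t-s}{2}\le st.$$

Taking $t=\max\{2s,\lceil s^{1/\varepsilon}\rceil\}$ gives $\operatorname{def}(G)\le t^{1+\varepsilon}$, which proves the first statement.

For the second, add $\lceil2st/\varepsilon\rceil$ disjoint copies of $K_{t-1}$. This changes neither the answer nor the deficit. The average degree becomes
$$t-2-\frac{2\operatorname{def}(G)}{n}\ge t-2-\varepsilon.$$

For the third, take $t=2s$ and $k=2s^2$. An algorithm with running time $2^{o(\sqrt k)}n^{O(1)}$ would solve the original instance in time $2^{o(s)}$. ∎

## 9 Conclusion

The tree promised by the Erdős–Sós theorem can be found in expected polynomial time, and the problem remains fixed-parameter tractable in the number of edges missing from the bound. Three questions remain open.

First, we did not obtain a deterministic polynomial-time version of Theorem 1. Does one exist?

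Second, Theorems 3 and 4 leave a gap between $2^{O(k)}$ and $2^{\Omega(\sqrt k)}$. Which is closer to the truth?

Third, suppose that every set $S\subseteq V(G)$ is incident with at least $(t-k)|S|/2$ edges. This holds when $\delta(G)\ge t-k$. Is Tree Containment fixed-parameter tractable in $k$ under this hypothesis? A positive answer would be a common generalization of the tractability results in [FGSS23] and Theorem 3.
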